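\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\begin{proof}[{\normalfont\scshape Proof}]}{\end{proof}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\K}{\mathsf K}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Uh}{U_\hbar}
\newcommand{\ten}{\otimes}
\newcommand{\Mns}[1]{\mathsf{Mns}(#1)}
\newcommand{\EK}{^{\mathrm{EK}}}
\newcommand{\Oint}[1]{\cO^{\mathrm{int}}_{#1}}
\newcommand{\Ohint}[1]{\cO^{\hbar,\mathrm{int}}_{#1}}
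\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\id}{id}

\title[Quasi--Coxeter categories and complete reducibility]
{Quasi--Coxeter categories and complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra. The $R$--matrices and quantum
Weyl group operators of $\Uh\g$ define a quasi--Coxeter structure on its
integrable, category $\cO$ modules. Appel and Toledano Laredo proved that this
structure is equivalent to one on the corresponding $\g$--modules, with
associativity constraints given by any Lie associator. Their proof constructs a
relative version of Etingof--Kazhdan quantization. We give a short proof, based
on the original Etingof--Kazhdan equivalence and on complete reducibility. The
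main point is that two quantizations of the action of a diagrammatic subalgebra
on an integrable module are conjugate. The relative twists and associators are
then given by explicit formulas in the conjugating operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a symmetrizable Kac--Moody algebra with Dynkin diagram $D$ and
diagrammatic subalgebras $\g_B$, $B\subseteq D$. The integrable, category $\cO$
modules over the quantum groups $\Uh\g_B$ form a quasi--Coxeter category. This
structure records the actions of Artin's braid groups by $R$--matrices and of
the braid group of $\g$ by quantum Weyl group operators. The main theorem of
Appel and Toledano Laredo \cite[Thm.~9.8]{AT1} transfers it to the integrable,
category $\cO$ modules over the $\g_B$. After the transfer, the tensor
categories are Drinfeld's, and the local monodromies are those of the Casimir
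connection. The purpose of this paper is to give a short proof of that theorem,
which is restated in \ref{ss:main}.

\subsection{}
For each $B$ separately, Etingof and Kazhdan provide a braided tensor
equivalence between the classical and quantum categories \cite{EK6}. The
difficulty is to reconcile these equivalences with restriction from $B'$ to
$B\subset B'$. In \cite{AT1}, a tensor structure on the restriction functor is
built first, from relative Verma modules. It is then compared with quantum
restriction by quantizing those modules in a colored {\sc Prop}. The published
proof \cite{AT2,AT3} has the same plan, and \cite[\S 8]{AT2} contains a variant
of the relative functor based on \v Severa's quantization.

\subsection{}
We work in the opposite order, and compare the functors before looking at tensor
structures. The equivalence for $B$ equips every integrable, category $\cO$
module over $\g_B$ with an action $\pi_B$ of $\Uh\g_B$. Such a module over
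$\g_{B'}$ therefore carries two actions of $\Uh\g_B$, namely $\pi_B$ and the
restriction of $\pi_{B'}$. They agree modulo $\hbar$, and complete reducibility
shows that they are conjugate by a natural operator congruent to $1$.

We choose one such operator for each connected subdiagram and each of its
vertices, and multiply these along a maximal nested set $\F$ to obtain $u_\F$.
Let $T_B$ be the tensor structure of the equivalence for $B$. If the $u_\F$ are
to define an equivalence of quasi--Coxeter categories, the relative twists and
associators can only be
\[J_\F=\Delta(u_\F)\,T_{B'}\,(u_\F\ten u_\F)^{-1}\,T_B^{-1}
\qquad\text{and}\qquad \Phi_{\G\F}=u_\G u_\F^{-1}.\]
Each axiom then takes a few lines to check. The $1$--jet of $J_\F$ is read off
from the $R$--matrix, and the local monodromies are normalized by a change of
basis in rank one.

\subsection{}
The closest earlier argument is Toledano Laredo's transfer theorem for
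finite--dimensional $\g$ \cite[\S 8]{TL}, where isomorphisms
$\Uh\g_B\to U\g_B[[\hbar]]$ are corrected by inner automorphisms obtained
cohomologically. We follow its pattern. What we add is the observation that this
pattern survives for Kac--Moody algebras, once the enveloping algebra is replaced
by the product of the endomorphism algebras of the irreducible integrable
modules. Such products are a familiar tool in finite type, see for example
\cite{NT}. The expression of the associators as ratios of natural isomorphisms
is taken from \cite[\S\S 8--9]{AT1}.

\subsection{}
Apart from the basic structure theory of $\g$ and $\Uh\g$, we use three published
results: Kac's complete reducibility theorem (\ref{ss:int}), the standard
identities for quantum Weyl group operators (\ref{ss:quantum}), and the
Etingof--Kazhdan equivalence for a single Kac--Moody algebra (\ref{ss:EK}). The
last two are also the starting point of \cite{AT1}. No result of
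\cite{AT1,AT2,AT3} enters the proof.

Our method is specific to integrable modules, which are the subject of the main
theorem. It does not recover the results of those papers on arbitrary
Drinfeld--Yetter modules, nor the universal form of the twists and associators
on which the uniqueness theorem of \cite{AT4} relies.

\subsection{Outline of the paper}
Sections \ref{s:nested} and \ref{s:qc} contain the definitions of nested sets and
quasi--Coxeter categories. Section \ref{s:int} sets up the categories of modules
and states the results that we quote. In Section \ref{s:lifts}, we prove the
conjugacy statement and normalize the equivalences. The main theorem is proved in
Section \ref{s:main}.

\section{Diagrams and nested sets}\label{s:nested}

The notions in this section go back to De Concini and Procesi \cite{DCP}.

\subsection{Relative nested sets}
Let $D$ be a finite simple graph. A \emph{subdiagram} is a set of vertices,
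together with the edges between them. Two subdiagrams are \emph{orthogonal},
written $B\perp B'$, if they are disjoint and no edge joins them. They are
\emph{compatible} if they are orthogonal or one contains the other.

For $B\subseteq B'$, consider the nonempty connected subdiagrams of $B'$ which
are not contained in $B$ and are compatible with every connected component of
$B$. We let $\Mns{B',B}$ be the set of maximal collections of pairwise compatible
such subdiagrams, and put $\Mns{B}=\Mns{B,\emptyset}$. Deleting the vertices of
$B$ turns these collections into the maximal nested sets on the quotient diagram
$B'/B$, which is how they are presented in \cite{TL,AT1}.

\subsection{Enumerations}\label{ss:enum}
An \emph{enumeration} of $\F\in\Mns{B',B}$ is a list $X_1,\dots,X_r$ of its
members in which each one precedes those that properly contain it. Set
$B_k=B\cup X_1\cup\dots\cup X_k$.

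\begin{lemma}
$X_k$ is a connected component of $B_k$, the set $B_k\setminus B_{k-1}$ consists
of one vertex $i_k$, and $B_r=B'$. The vertex $i_k$ depends only on $X_k$, $\F$
and $B$.
\end{lemma}

\begin{pf}
The components of $B$, and $X_1,\dots,X_{k-1}$, are contained in $X_k$ or
orthogonal to it, so $X_k$ is a component of $B_k$. By induction, each component
of $B_{k-1}$ is a component of $B$ or one of $X_1,\dots,X_{k-1}$. Thus
$B_k\neq B_{k-1}$.

Let $i\in X_k\setminus B_{k-1}$, and let $Y\subseteq X_k$ be the component of
$B_{k-1}\cup\{i\}$ containing $i$. It is compatible with the components of $B$
and the members of $\F$, so $Y\in\F$ by maximality. As $Y$ contains $i$, it is
not among $X_1,\dots,X_{k-1}$. Hence $Y=X_k$ and $B_k=B_{k-1}\cup\{i\}$.
Similarly, a vertex of $B'\setminus B_r$ would produce a new member of $\F$.
Finally, $i_k$ is the only vertex of $X_k$ lying neither in $B$ nor in a smaller
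member of $\F$.
\end{pf}

In particular, $|\F|=|B'\setminus B|$. Counting members shows that, if
$\F\in\Mns{B'',B'}$ and $\G\in\Mns{B',B}$, then $\F\cup\G\in\Mns{B'',B}$. An
enumeration of $\G$ followed by one of $\F$ is an enumeration of $\F\cup\G$.
Likewise, if $X\in\F\in\Mns{B}$, the members of $\F$ contained in $X$ form an
element $\F_X\in\Mns{X}$, and $\F\setminus\F_X\in\Mns{B,X}$.

\section{Quasi--Coxeter categories}\label{s:qc}

We recall the definitions of \cite[\S 3]{AT1}. Set $\K=\IC[[\hbar]]$. Throughout,
$\K$--modules are topologically free, and their direct sums and tensor products
are completed $\hbar$--adically. We write $\sigma$ for the flip of two tensor
factors. In the formulas below, $\F\cup\G$ always refers to
$\F\in\Mns{B'',B'}$ and $\G\in\Mns{B',B}$.

\subsection{The axioms}
Let $D$ be a Coxeter diagram with labels $m_{ij}$.

\begin{definition}
A \emph{quasi--Coxeter braided monoidal category} of type $D$, or quasi--Coxeter
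category for short, consists of the following.
\begin{itemize}
\item[(Q1)] Braided monoidal $\K$--linear categories $\Q_B$, $B\subseteq D$, where
$\Q_\emptyset$ is the category of $\K$--modules, and linear functors
$\Gamma_{BB'}:\Q_{B'}\to\Q_B$ for $B\subseteq B'$, with $\Gamma_{BB}=\id$ and
$\Gamma_{BB'}\Gamma_{B'B''}=\Gamma_{BB''}$. If $B'\perp B''$ and
$B'\cup B''\subseteq B'''$, the homomorphism
$\End\Gamma_{BB'}\to\End\Gamma_{BB'''}$ comes with a factorization through
$\End\Gamma_{B\cup B'',B'''}$.
\item[(Q2)] Tensor structures $J_\F$ on $\Gamma_{BB'}$, for $\F\in\Mns{B',B}$,
such that $J_{\F\cup\G}$ is the composite of $J_\F$ and $J_\G$.
\item[(Q3)] Isomorphisms of tensor functors
$\Phi_{\F'\F}:(\Gamma_{BB'},J_\F)\to(\Gamma_{BB'},J_{\F'})$, for
$\F,\F'\in\Mns{B',B}$, such that
\[\Phi_{\F''\F'}\Phi_{\F'\F}=\Phi_{\F''\F}\qquad\text{and}\qquad
\Phi_{\F'\cup\G',\F\cup\G}=\Phi_{\F'\F}\Phi_{\G'\G}.\]
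\item[(Q4)] Automorphisms $S_i$ of $\Gamma_{\emptyset\{i\}}$, for $i\in D$, with two
properties. If $i\neq j$, $m_{ij}<\infty$, and $\F,\G\in\Mns{B}$ contain $\{i\}$
and $\{j\}$ respectively, then $\Ad(\Phi_{\G\F})(S_i)$ and $S_j$ satisfy the braid
relation of length $m_{ij}$. If $J_i$ is the tensor structure on
$\Gamma_{\emptyset\{i\}}$ and $\sigma R_i$ is the braiding of $\Q_{\{i\}}$, then
\[J_i^{-1}\,(S_i)_{V\ten W}\,J_i=
\bigl((J_i^{21})^{-1}R_iJ_i\bigr)^{21}\,(S_i\ten S_i).\]
\end{itemize}
\end{definition}

In \cite{AT1}, the $\Phi_{\G\F}$ are specified on elementary pairs, subject to
orientation and coherence axioms. Both follow from the first identity in (Q3).

\subsection{Equivalences}\label{ss:equiv}

\begin{definition}
An \emph{equivalence} $\Q\to\Q'$ consists of braided tensor equivalences
$H_B:\Q_B\to\Q'_B$, with $H_\emptyset=\id$, and isomorphisms of tensor functors
\[\gamma_\F:(\Gamma'_{BB'},J'_\F)\circ H_{B'}\longrightarrow
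H_B\circ(\Gamma_{BB'},J_\F),\qquad\F\in\Mns{B',B}.\]
They are required to satisfy $\gamma_\F=\id$ when $B=B'$,
\[\gamma_{\F\cup\G}=\gamma_\G\gamma_\F,\qquad
\gamma_{\F'}\,\Phi'_{\F'\F}=H_B(\Phi_{\F'\F})\,\gamma_\F,\]
and $\gamma_\F S_i'=S_i\gamma_\F$ for the unique $\F\in\Mns{\{i\}}$.
\end{definition}

\section{Integrable modules and the Etingof--Kazhdan equivalence}\label{s:int}

\subsection{$D$--structures}
Let $\sfdefault$\relax\ignorespaces
\end{document}
```

The source above breaks off at Section 4.1; the following replaces everything from the line `\subsection{$D$--structures}` onward.

```latex
\subsection{$D$--structures}
Let $A=(a_{ij})$ be a generalized Cartan matrix with Dynkin diagram $D$, and fix
$d_i\neq0$ with $d_ia_{ij}=d_ja_{ji}$. Let $\g$ be the complex Kac--Moody algebra
of $A$, with Cartan subalgebra $\h$, simple roots $\alpha_i$, generators
$e_i,f_i,h_i$, and a nondegenerate invariant form such that
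$(h,h_i)=\alpha_i(h)/d_i$ for $h\in\h$.

A \emph{$D$--structure} on $\g$ is an increasing family of subspaces
$\h_B\subseteq\h$, $B\subseteq D$, with two properties \cite[\S 9.1]{AT1}. First,
$\h_B$ with the $h_j$ and $\alpha_j|_{\h_B}$, $j\in B$, is a realization of the
submatrix $A_B$. Second, $\alpha_j(\h_B)=0$ if $\{j\}\perp B$. We fix such a
structure. The subalgebra $\g_B$ generated by $\h_B$ and the $e_j,f_j$, $j\in B$,
is the Kac--Moody algebra of $A_B$. The common kernel in $\h_B$ of the
$\alpha_j$, $j\in B$, lies in the span of the $h_j$, $j\in B$
\cite[Prop.~1.6]{Kac}. It follows that the form is nondegenerate on $\h_B$, and
that $\g_B$ is the direct sum of the $\g_X$, where $X$ runs over the components
of $B$.

Let $Q_B=\sum_{j\in B}\IZ\alpha_j$ and $Q_B^+=\sum_{j\in B}\IZ_{\geq0}\alpha_j$.
We denote the standard $r$--matrix of $\g_B$ by $r_B$, and its Casimir tensor by
$\Omega_B=r_B+r_B^{21}$.

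Put $q=e^{\hbar/2}$ and $q_i=q^{d_i}$. The Drinfeld--Jimbo algebra $\Uh\g_B$ has
generators $\h_B$ and $E_j,F_j$, $j\in B$, and coproduct
\[\Delta_\hbar(E_j)=E_j\ten q_j^{h_j}+1\ten E_j,\qquad
\Delta_\hbar(F_j)=F_j\ten1+q_j^{-h_j}\ten F_j,\]
with $\h_B$ primitive. Its universal $R$--matrix satisfies
$R_B^\hbar\equiv1+\hbar r_B \bmod\hbar^2$.

\subsection{Integrable modules}\label{ss:int}
As in \cite[\S 4.2]{EK6}, let $\cO_B$ be the category of $\g_B$--modules over $\K$
which are direct sums of weight spaces of finite rank, with weights in a finite
union of cones $\lambda-Q_B^+$, $\lambda\in\h_B^*[[\hbar]]$. Define $\cO_B^\hbar$
in the same way for $\Uh\g_B$. Such a module is \emph{integrable} if each weight
vector is killed by a power of each $f_j$, respectively $F_j$. The integrable
modules form full subcategories $\Oint{B}$ and $\Ohint{B}$.

Call $\lambda\in\h_B^*[[\hbar]]$ \emph{dominant} if
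$\lambda(h_j)\in\IZ_{\geq0}$ for all $j\in B$. Let $\bar\lambda$ be its constant
term, and $L$ the irreducible complex $\g_B$--module of highest weight
$\bar\lambda$. We write $L_B(\lambda)$ for $L[[\hbar]]$, twisted by the character
$\lambda-\bar\lambda$ of $\g_B/[\g_B,\g_B]$. The endomorphisms of $L_B(\lambda)$
are the scalars $\K$, and there are no nonzero morphisms
$L_B(\lambda)\to L_B(\mu)$ for $\lambda\neq\mu$.

We use the following theorem of Kac \cite[Thm.~10.7(a)]{Kac}. \emph{Suppose that
each vector of a complex $[\g_B,\g_B]$--module is killed by all sufficiently long
monomials in the $e_j$, and by a power of each $f_j$. Then the module is a direct
sum of irreducible modules with dominant integral highest weights.}

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(i)] A module $V$ in $\cO_B$ or $\cO_B^\hbar$ is integrable if and only if
the $\g_B$--module $V/\hbar V$ is.
\item[(ii)] Every $V\in\Oint{B}$ is a direct sum of modules $L_B(\lambda)$.
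\item[(iii)] Let $B\subseteq B'$, and let $V$ be in $\Oint{B'}$ or $\Ohint{B'}$.
For each coset $c$ of $Q_B$ in $\h_{B'}^*[[\hbar]]$, the sum $V_c$ of the weight
spaces with weights in $c$ lies in $\Oint{B}$ or $\Ohint{B}$ respectively.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) If $V/\hbar V$ is integrable, its $\alpha_j$--strings of weights are bounded
above and stable under the $j$th simple reflection. They are therefore finite,
and so are those of $V$. The converse is clear.

(ii) Apply Kac's theorem to the algebraic sum of the weight spaces of $V$, viewed
as a complex vector space. It shows that this sum is
$\bigoplus_\Lambda N_\Lambda\ten_\IC L(\Lambda)$, where $N=\bigoplus N_\Lambda$ is
the common kernel of the $e_j$, and $L(\Lambda)$ is irreducible with dominant
integral highest weight $\Lambda$. Now $N$ is the sum of its intersections with
the weight spaces, which are free over $\K$. A basis of $N$ made of weight
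vectors gives the required decomposition.

(iii) Restriction to $\h_B$ is injective on $c$, and the intersection of $c$ with
a cone $\lambda-Q_{B'}^+$ is either empty or a cone $\mu-Q_B^+$.
\end{pf}

The sum $V=\bigoplus_cV_c$ may be infinite, so restriction does not preserve
category $\cO$ in the strict sense. We therefore let $\C_B$ and $\C_B^\hbar$ be
the categories of direct sums of modules in $\Oint{B}$ and $\Ohint{B}$. By (iii),
they are related by restriction functors $\Res_{BB'}$. Some such enlargement is
needed to state the theorem, and one is also made in \cite{AT3}.

Fix a Lie associator $\Phi$ \cite{Dr}. We give $\C_B$ Drinfeld's braided tensor
structure, with associativity constraint $\Phi_B$ and braiding $\sigma R_B$, where
\[\Phi_B=\Phi(\hbar\Omega_{B,12},\hbar\Omega_{B,23})\equiv1\bmod\hbar^2,\qquad
R_B=e^{\hbar\Omega_B/2}.\]
The category $\C_B^\hbar$ has trivial associativity constraint and braiding
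$\sigma R_B^\hbar$.

\subsection{Natural operators}\label{ss:nat}
Let $\U_B^n$ be the algebra of $\K$--linear operators on $V_1\ten\dots\ten V_n$
which are natural in $V_1,\dots,V_n\in\C_B$, and set $\U_B=\U_B^1$. For
$x\in\U_B$, define $\Delta(x)\in\U_B^2$ by $\Delta(x)_{V,W}=x_{V\ten W}$. For
$y\in\U_B^2$, write $y_{12,3}=y_{V_1\ten V_2,V_3}$, $y_{12}=y_{V_1,V_2}\ten1$, and
so on. If $B\subseteq B'$, we use the same symbol for an element of $\U_B^n$ and
its image in $\U_{B'}^n$.

By definition, an element of $\U_B$ commutes with all $\g_B$--morphisms. This will
be used constantly, together with three further facts.
\begin{itemize}
\item[(N1)] $\U_B=\prod_\lambda\End_\K L_B(\lambda)$, the product being over
dominant weights. This follows from Lemma \ref{ss:int}(ii), since a morphism
between sums of the $L_B(\lambda)$ is a matrix of scalars.
\item[(N2)] If $B\perp B'$, then $\U_B^n$ and $\U_{B'}^n$ commute. Indeed,
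$L_{B\cup B'}(\lambda)$ is the external tensor product of a module for $\g_B$ and
one for $\g_{B'}$.
\item[(N3)] If $B\subseteq B'$, an element of $\U_B^n$ of weight $\beta\in Q_B$
under $\h_B$ has weight $\beta$ under $\h_{B'}$. Indeed, $\h_{B'}$ is spanned by
$\h_B$ and by elements which centralize $\g_B$, and the latter act by
$\g_B$--morphisms.
\end{itemize}

Naturality also shows that the restriction functors satisfy (Q1), on both the
classical and quantum sides. For example, if $B'\perp B''$ then $\g_{B''}$ acts by
$\g_{B'}$--morphisms, and so commutes with every endomorphism of $\Res_{BB'}$.

\subsection{The quantum quasi--Coxeter category}\label{ss:quantum}
The quantum Weyl group operator $S_i^\hbar$ acts on a vector $v$ of $h_i$--weight
$m$ in an integrable module by
\[S_i^\hbar v=q_i^{m^2/4}\sum_{b-a-c=m}(-1)^bq_i^{b-ac}\,
E_i^{(a)}F_i^{(b)}E_i^{(c)}v,\]
where the exponents denote divided powers. These operators satisfy the braid
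relations, and
\begin{equation}\label{eq:qcop}
\Delta_\hbar(S_i^\hbar)=(R_{\{i\}}^\hbar)^{21}\,(S_i^\hbar\ten S_i^\hbar).
\end{equation}
See \cite[5.3.4, 39.4.3]{Lu} and \cite{KR}, or \cite[\S 8]{TL} for this
normalization. Hence
\[\C^\hbar=\bigl(\{(\C_B^\hbar,\ten,\id,\sigma R_B^\hbar)\},
\{(\Res_{BB'},\id)\},\{\id\},\{S_i^\hbar\}\bigr)\]
is a quasi--Coxeter category of type $D$. If $v_0$ has $h_i$--weight $n$ and
$E_iv_0=0$, then the vectors $v_k=F_i^{(k)}v_0$ satisfy \cite[5.2.2]{Lu}
\begin{equation}\label{eq:Sv}
S_i^\hbar v_k=(-1)^{n-k}\,q_i^{(n-k)(k+1)+(n-2k)^2/4}\,v_{n-k}.
\end{equation}

\subsection{The Etingof--Kazhdan equivalence}\label{ss:EK}

\begin{theorem}[Etingof--Kazhdan]
For each $B$, there is an equivalence of braided tensor categories
$H_B\EK:\cO_B\to\cO_B^\hbar$ which is the identity on the underlying
$\h_B$--graded $\K$--modules and their maps. Modulo $\hbar$, its tensor structure
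is the identity, and $E_j,F_j$ act on $H_B\EK(V)$ as $e_j,f_j$ act on $V$.
\end{theorem}

The first sentence is \cite[Thm.~4.2]{EK6}. The second is part of its
construction: the tensor structure, and the action and coaction of the quantized
Borel subalgebra, deform the classical ones (\cite[Part II]{EK1},
\cite[\S 4.1]{EK6}), and the Drinfeld--Jimbo generators reduce to the Chevalley
generators \cite[\S 3]{EK6}. The theorem asserts no relation between different
$B$.

By Lemma \ref{ss:int}(i), $H_B\EK$ restricts to an equivalence
$\Oint{B}\to\Ohint{B}$. A linear map between direct sums is a morphism exactly
when its components are, so this extends to a braided tensor equivalence
$\C_B\to\C_B^\hbar$. The latter is described by a homomorphism
$\pi_B\EK:\Uh\g_B\to\U_B$ and a tensor structure $T_B\EK\in1+\hbar\,\U_B^2$.

\section{Lifts of diagrammatic subalgebras}\label{s:lifts}

\subsection{Conjugacy of lifts}\label{ss:conj}

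\begin{definition}
Let $B\subseteq B'$. A \emph{lift} is a homomorphism $\pi:\Uh\g_B\to\U_{B'}$ such
that $\pi(h)=h$ for $h\in\h_B$, and $\pi(E_j),\pi(F_j)$ have weights
$\alpha_j,-\alpha_j$ under $\h_{B'}$ and are congruent to $e_j,f_j$ modulo $\hbar$.
\end{definition}

For example, $\pi_B\EK$ is a lift. Restricting a lift to a smaller subdiagram
gives a lift. By (N3), so does composing a lift $\Uh\g_B\to\U_B$ with
$\U_B\to\U_{B'}$. We write $\pi(S_i^\hbar)$ and $\pi^{\ten2}(R_B^\hbar)$ for the
action of these operators on the modules $(V,\pi)$.

\begin{proposition}
Let $\pi,\pi':\Uh\g_B\to\U_{B'}$ be lifts. Then $\pi'=\Ad(u)\circ\pi$ for some
$u\in1+\hbar\,\U_{B'}$ which has weight zero and acts as $1$ on the trivial module.
\end{proposition}

\begin{pf}
By (N1), it is enough to construct $u$ on each $L=L_{B'}(\lambda)$. On the trivial
module $\pi=\pi'$, and we take $u=1$. In general, $\pi$ and $\pi'$ preserve each
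summand $V=L_c$ of Lemma \ref{ss:int}(iii), and make it an object of $\Ohint{B}$ by
part (i) of that lemma. By Theorem \ref{ss:EK}, there are $M,M'\in\Oint{B}$ and
isomorphisms
\[\phi:H_B\EK(M)\to(V,\pi),\qquad\phi':H_B\EK(M')\to(V,\pi').\]
Modulo $\hbar$, both $\pi$ and $\pi'$ reduce to the given action of $\g_B$.
Therefore $(\phi')^{-1}\phi$ reduces to a $\g_B$--morphism
$\bar g:M/\hbar M\to M'/\hbar M'$.

Write $M=\bigoplus_\mu L_B(\mu)^{\oplus m_\mu}$ and
$M'=\bigoplus_\mu L_B(\mu)^{\oplus m'_\mu}$. The weights $\mu$ which occur lie in
one coset of $Q_B$, and so remain distinct modulo $\hbar$. By Schur's lemma,
$\bar g$ is given by a complex $m'_\mu\times m_\mu$ matrix for each $\mu$. The same
matrices define a morphism $g:M\to M'$ which reduces to $\bar g$. The operator
\[u=\phi'\circ H_B\EK(g)\circ\phi^{-1}:(V,\pi)\to(V,\pi')\]
is an intertwiner congruent to $1$ modulo $\hbar$. It commutes with $\h_B$, and
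hence with $\h_{B'}$, since a weight in $c$ is determined by its restriction to
$\h_B$.
\end{pf}

\subsection{Rank one}\label{ss:rank1}
The classical local monodromies are the elements of $\U_{\{i\}}$ given by
\[S_{i,C}=\tilde s_i\,q^{C_i/2},\qquad
\tilde s_i=e^{e_i}e^{-f_i}e^{e_i},\qquad
C_i=d_i\bigl(e_if_i+f_ie_i+\tfrac12h_i^2\bigr).\]

\begin{lemma}
There is a lift $\pi:\Uh\g_{\{i\}}\to\U_{\{i\}}$ such that $\pi(S_i^\hbar)=S_{i,C}$.
\end{lemma}

\begin{pf}
Here $\g_{\{i\}}=\mathfrak{sl}_2$. On the module of highest weight $n$, with basis
$v_k=f_i^kv_0/k!$, set
\[\pi^0(E_i)v_k=[n-k+1]_{q_i}v_{k-1},\qquad\pi^0(F_i)v_k=[k+1]_{q_i}v_{k+1}.\]
This is the usual quantum action, and it defines a lift by (N1). We have
$\tilde s_iv_k=(-1)^{n-k}v_{n-k}$, and $C_i$ acts by $d_in(n+2)/2$. The exponent in
\eqref{eq:Sv} equals $n(n+2)/4+(n-2k)/2$, so
$\pi^0(S_i^\hbar)=S_{i,C}\,q_i^{h_i/2}$. Since $S_{i,C}h_i=-h_iS_{i,C}$, the lift
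$\pi=\Ad(q_i^{h_i/4})\circ\pi^0$ has the required property.
\end{pf}

\subsection{Normalized equivalences}\label{ss:norm}
We choose lifts $\pi_B:\Uh\g_B\to\U_B$ as follows.
\begin{itemize}
\item If $B=\{i\}$, take the lift of Lemma \ref{ss:rank1}.
\item If $B$ is connected and $|B|\geq2$, take $\pi_B\EK$.
\item Otherwise, take the lift which restricts to $\pi_X$ for each component $X$
of $B$. It exists because the $\pi_X$ commute, by (N2).
\end{itemize}
By Proposition \ref{ss:conj}, $\pi_B=\Ad(w_B)\circ\pi_B\EK$ for some
$w_B\in1+\hbar\,\U_B$. Put
\[T_B=\Delta(w_B)\,T_B\EK\,(w_B\ten w_B)^{-1}\in1+\hbar\,\U_B^2,\]
and $T_\emptyset=1$. The functor $H_B(V)=(V,\pi_B)$, with tensor structure $T_B$,
is isomorphic to $H_B\EK$ through $w_B$. It is therefore a braided tensor
equivalence $\C_B\to\C_B^\hbar$. Explicitly, $T_B$ is the identity when one factor
is trivial, and
\begin{align}
T_B\cdot\pi_B^{\ten2}(\Delta_\hbar x)&=\Delta(\pi_B(x))\cdot T_B,
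\qquad x\in\Uh\g_B,\label{eq:T1}\\
\Phi_B\,(T_B)_{12,3}(T_B)_{12}&=(T_B)_{1,23}(T_B)_{23},\label{eq:T2}\\
\pi_B^{\ten2}(R_B^\hbar)&=(T_B^{21})^{-1}R_B\,T_B.\label{eq:T3}
\end{align}
By \eqref{eq:T1}, $T_B$ has weight zero. Since $H_B$ is full, a linear map between
objects of $\C_B$ which commutes with $\pi_B$ is a $\g_B$--morphism.

\section{An equivalence of quasi--Coxeter categories}\label{s:main}

\subsection{The main theorem}\label{ss:main}
For $y\in\U_B^2$, write $\Alt_2y=(y-y^{21})/2$.

\begin{theorem}
Let $\g$ be a symmetrizable Kac--Moody algebra with a $D$--structure, and $\Phi$ a
Lie associator. There are relative twists $J_\F$ and associators $\Phi_{\G\F}$ such
that
\[\C=\bigl(\{(\C_B,\ten,\Phi_B,\sigma R_B)\},\{(\Res_{BB'},J_\F)\},
\{\Phi_{\G\F}\},\{S_{i,C}\}\bigr)\]
is a quasi--Coxeter category of type $D$, equivalent to $\C^\hbar$. The equivalence
is the identity on underlying graded $\K$--modules, and matches $\Oint{B}$ with
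$\Ohint{B}$. The $J_\F$ and $\Phi_{\G\F}$ have weight zero and are congruent to $1$
modulo $\hbar$. For $\F\in\Mns{B',B}$,
\begin{equation}\label{eq:jet}
\Alt_2J_\F\equiv\frac{\hbar}{2}
\left(\frac{r_{B'}-r_{B'}^{21}}{2}-\frac{r_B-r_B^{21}}{2}\right)\bmod\hbar^2.
\end{equation}
\end{theorem}

The proof occupies \ref{ss:gauge}--\ref{ss:jet}.

\begin{rem}
This is \cite[Thm.~9.8]{AT1}, where the restriction functors appear through
isomorphic functors $\Gamma_{BB'}$ and $\Gamma^\hbar_{BB'}$. One constant printed
there needs correcting. The formula $S_{i,C}=\tilde s_ie^{\hbar C_i/2}$ belongs to
the convention $R=e^{\hbar\Omega}$ of \cite{TL}. With $R=e^{\hbar\Omega/2}$, it must
read $\tilde s_ie^{\hbar C_i/4}$, as in \ref{ss:rank1}. To see this, suppose that
$\tilde s_ie^{c\hbar C_i}$ satisfies the last identity of (Q4), and apply the square
of that identity to $v\ten v$, where $v$ is a highest weight vector of the
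two--dimensional module. The weight zero twist drops out, leaving
$e^{8c\hbar d_i}=e^{\hbar d_i/2}e^{6c\hbar d_i}$, so $c=1/4$.
\end{rem}

\subsection{Gauge transformations}\label{ss:gauge}
Let $X$ be a connected subdiagram and $i\in X$. Both $\pi_{X\setminus i}$ and the
restriction of $\pi_X$ are lifts $\Uh\g_{X\setminus i}\to\U_X$. By Proposition
\ref{ss:conj}, we can choose $u_{X,i}\in1+\hbar\,\U_X$, of weight zero and equal to
$1$ on the trivial module, such that
\[\Ad(u_{X,i})\circ\pi_X=\pi_{X\setminus i}\qquad\text{on }\Uh\g_{X\setminus i}.\]
For $X=\{i\}$ we take $u_{X,i}=1$. Given $\F\in\Mns{B',B}$, enumerate it as in
\ref{ss:enum} and set
\[u_\F=u_{X_1,i_1}\cdots u_{X_r,i_r}\in\U_{B'}.\]

\begin{lemma}
The element $u_\F$ does not depend on the enumeration. Moreover,
$u_{\F\cup\G}=u_\G u_\F$, and
\begin{equation}\label{eq:u}
\Ad(u_\F)\circ\pi_{B'}=\pi_B\qquad\text{on }\Uh\g_B.
\end{equation}
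\end{lemma}

\begin{pf}
Two enumerations differ by exchanges of adjacent incomparable members. Such members
are orthogonal, so the corresponding factors commute by (N2). Concatenating
enumerations gives $u_{\F\cup\G}=u_\G u_\F$.

For \eqref{eq:u}, it suffices to show that $\Ad(u_{X_k,i_k})$ carries $\pi_{B_k}$ to
$\pi_{B_{k-1}}$ on $\Uh\g_Y$, for each component $Y$ of $B_{k-1}$. If $Y$ is a
component of $X_k\setminus i_k$, this holds by the choice of $u_{X_k,i_k}$, because
$\pi_{B_k}$ restricts to $\pi_{X_k}$. Otherwise, $Y$ is a component of $B_k$
orthogonal to $X_k$. Both lifts then restrict to $\pi_Y$, which commutes with
$u_{X_k,i_k}$.
\end{pf}

Thus $\gamma_\F=u_\F$ is a natural isomorphism
$\Res_{BB'}\circ H_{B'}\to H_B\circ\Res_{BB'}$, and
$\gamma_{\F\cup\G}=\gamma_\G\gamma_\F$.

\subsection{Relative twists}\label{ss:twist}
For $\F\in\Mns{B',B}$, define $J_\F\in\U_{B'}^2$ by
\begin{equation}\label{eq:J}
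J_\F\,T_B=\Delta(u_\F)\,T_{B'}\,(u_\F\ten u_\F)^{-1}.
\end{equation}

\begin{proposition}
The $J_\F$ satisfy {\rm(Q2)}, and the $\gamma_\F$ are isomorphisms of tensor functors.
\end{proposition}

\begin{pf}
Write $J=J_\F$, and let $T'$ be the right--hand side of \eqref{eq:J}. By
\eqref{eq:u} and \eqref{eq:T1} for $B'$, the operator $T'$ intertwines
$\pi_B^{\ten2}(\Delta_\hbar x)$ with $\Delta(\pi_B(x))$ for all $x\in\Uh\g_B$. So does
$T_B$. Hence $J=T'T_B^{-1}$ commutes with the action $\pi_B$ on $V\ten W$, and is a
$\g_B$--morphism. It is the identity if $V$ or $W$ is trivial.

Since $\Phi_{B'}$ is a $\g_{B'}$--morphism, it commutes with the action of $u_\F$ on
a triple tensor product. Thus \eqref{eq:T2} for $B'$ gives
$\Phi_{B'}T'_{12,3}T'_{12}=T'_{1,23}T'_{23}$. Substitute $T'=JT_B$. By naturality of
$T_B$, the operator $J_{12}$ commutes with $(T_B)_{12,3}$, and $J_{23}$ commutes with
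$(T_B)_{1,23}$. Using \eqref{eq:T2} for $B$, we obtain
\[\Phi_{B'}\,J_{12,3}\,J_{12}=J_{1,23}\,J_{23}\,\Phi_B.\]
So $J$ is a tensor structure on $\Res_{BB'}$, and \eqref{eq:J} says precisely that
$\gamma_\F$ is monoidal.

Finally, let $\F\in\Mns{B'',B'}$ and $\G\in\Mns{B',B}$. The $\g_{B'}$--morphism $J_\F$
commutes with $\Delta(u_\G)$, so
\begin{align*}
J_\F J_\G\,T_B&=\Delta(u_\G)\,J_\F\,T_{B'}\,(u_\G\ten u_\G)^{-1}\\
&=\Delta(u_\G u_\F)\,T_{B''}\,(u_\G u_\F\ten u_\G u_\F)^{-1}=J_{\F\cup\G}\,T_B.
\qedhere
\end{align*}
\end{pf}

\subsection{Associators}
For $\F,\F'\in\Mns{B',B}$, set $\Phi_{\F'\F}=u_{\F'}u_\F^{-1}$.

\begin{proposition}
The $\Phi_{\F'\F}$ satisfy {\rm(Q3)}, and $\gamma_{\F'}=H_B(\Phi_{\F'\F})\,\gamma_\F$.
\end{proposition}

\begin{pf}
The last identity and transitivity are immediate. By \eqref{eq:u}, $\Phi_{\F'\F}$
commutes with $\pi_B$, so it is an automorphism of $\Res_{BB'}$. In particular,
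$\Phi_{\F'\F}\ten\Phi_{\F'\F}$ commutes with $T_B$, and \eqref{eq:J} gives
\[\Delta(\Phi_{\F'\F})\,J_\F=J_{\F'}\,(\Phi_{\F'\F}\ten\Phi_{\F'\F}).\]
If now $\F,\F'\in\Mns{B'',B'}$ and $\G,\G'\in\Mns{B',B}$, the $\g_{B'}$--morphism
$\Phi_{\F'\F}$ commutes with $u_{\G'}$. Therefore
\[\Phi_{\F'\cup\G',\F\cup\G}=u_{\G'}\,\Phi_{\F'\F}\,u_\G^{-1}
=\Phi_{\F'\F}\,\Phi_{\G'\G}.\qedhere\]
\end{pf}

\subsection{Local monodromies}\label{ss:local}

\begin{proposition}
The $S_{i,C}$ satisfy {\rm(Q4)}. If $\F\in\Mns{B}$ contains $\{i\}$, then
\begin{equation}\label{eq:S}
\Ad(u_\F)\bigl(\pi_B(S_i^\hbar)\bigr)=S_{i,C}.
\end{equation}
\end{proposition}

\begin{pf}
Removing $\{i\}$ from $\F$ gives an element of $\Mns{B,\{i\}}$, and does not change
$u_\F$ since $u_{\{i\},i}=1$. So \eqref{eq:S} follows from \eqref{eq:u} and Lemma
\ref{ss:rank1}.

If $\G\in\Mns{B}$ contains $\{j\}$, then by \eqref{eq:S} the operators
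$\Ad(\Phi_{\G\F})(S_{i,C})$ and $S_{j,C}$ are the images of $S_i^\hbar$ and $S_j^\hbar$
under $\Ad(u_\G)\circ\pi_B$. They therefore satisfy the braid relation.

The tensor structure on $\Res_{\emptyset\{i\}}$ is $J_i=T_{\{i\}}$. Apply
$\pi_{\{i\}}^{\ten2}$ to \eqref{eq:qcop}. By \eqref{eq:T1} and \eqref{eq:T3}, the
result is the last identity of (Q4).
\end{pf}

We have now shown that $\C$ is a quasi--Coxeter category, and that
$(\{H_B\},\{\gamma_\F\})$ satisfies all the conditions of Definition \ref{ss:equiv}.

\subsection{Weights and $1$--jets}\label{ss:jet}
The $u_\F$ and $T_B$ have weight zero, by (N3), and are congruent to $1$ modulo
$\hbar$. The same is therefore true of $J_\F$ and $\Phi_{\G\F}$. Write
$T_B=1+\hbar t_B$ and $u_\F=1+\hbar a$. The first order term of \eqref{eq:T3} gives
\[t_B-t_B^{21}\equiv r_B-\tfrac12\Omega_B=\tfrac12(r_B-r_B^{21})\bmod\hbar.\]
By \eqref{eq:J},
\[J_\F\equiv1+\hbar\bigl(t_{B'}-t_B+\Delta(a)-a\ten1-1\ten a\bigr)\bmod\hbar^2.\]
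The flip $\sigma$ is a $\g_{B'}$--morphism, so $\Delta(a)^{21}=\Delta(a)$. The terms
involving $a$ thus have zero alternation, and \eqref{eq:jet} follows. This completes
the proof of Theorem \ref{ss:main}.\qed

\subsection{Completed algebras}
The algebra $\U_B$ is the completion of $U\g_B[[\hbar]]$ with respect to integrable,
category $\cO$ modules. Let $\U_B^\hbar$ be the corresponding completion of $\Uh\g_B$,
that is, the endomorphism algebra of the forgetful functor on $\C_B^\hbar$. Since $H_B$
is an equivalence which commutes with the forgetful functors, $\pi_B$ extends to an
isomorphism $\U_B^\hbar\to\U_B$. For the KZ associator, the next statement is the
quasibialgebra form of the theorem, given at the start of \cite[\S 9]{AT1}.

\begin{corollary}
The isomorphisms $\Psi_\F=\Ad(u_\F)\circ\pi_D:\U_D^\hbar\to\U_D$, $\F\in\Mns{D}$, have
the following properties.
\begin{enumerate}
\item[(i)] $\Psi_\G=\Ad(\Phi_{\G\F})\circ\Psi_\F$, and $\Psi_\F$ carries $\Delta_\hbar$
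to $J_\F^{-1}\Delta(\cdot)J_\F$.
\item[(ii)] If $X\in\F$, then $\Psi_\F$ maps the image of $\U_X^\hbar$ onto that of
$\U_X$, and $R_X^\hbar$ to $(J_{\F_X}^{21})^{-1}R_XJ_{\F_X}$.
\item[(iii)] If $\{i\}\in\F$, then $\Psi_\F(S_i^\hbar)=S_{i,C}$.
\end{enumerate}
\end{corollary}

\begin{pf}
Part (i) follows from the definitions and \eqref{eq:T1}, and (iii) is \eqref{eq:S}. By
Lemma \ref{ss:gauge}, $\Psi_\F$ restricts to $\Ad(u_{\F_X})\circ\pi_X$ on $\U_X^\hbar$.
Together with \eqref{eq:T3} and \eqref{eq:J}, this gives (ii).
\end{pf}

\begin{rem}
In \cite{TL}, the twists of a quasibialgebra are indexed by the pairs $(X,i)$ with $X$
connected. To obtain them in this form, replace $T_B$ by $\prod_XT_X$, where $X$ runs
over the components of $B$. The proof above still applies, because this product also
satisfies \eqref{eq:T1}--\eqref{eq:T3}. Indeed, $z=\Omega_B-\sum_X\Omega_X$ is a
$\g_B$--invariant element of $\h_B\ten\h_B$, and so lies in the tensor square of the
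center. Since $\log\Phi$ is a Lie series with no linear term, we get
\[\Phi_B=\prod_X\Phi_X,\qquad R_B=q^z\prod_XR_X,\qquad R_B^\hbar=q^z\prod_XR_X^\hbar,\]
and the three identities follow from (N2). With this choice,
$J_\F=J_{X_r,i_r}\cdots J_{X_1,i_1}$, where $J_{X,i}\in\U_X^2$ is the twist attached to
the unique element of $\Mns{X,X\setminus i}$.
\end{rem}

\begin{thebibliography}{DCP}

\bibitem[AT1]{AT1} A. Appel, V. Toledano Laredo, \emph{Quasi--Coxeter categories and a
relative Etingof--Kazhdan quantization functor}, arXiv:1212.6720.

\bibitem[AT2]{AT2} A. Appel, V. Toledano Laredo, \emph{A $2$--categorical extension of
Etingof--Kazhdan quantisation}, Selecta Math. (N.S.) \textbf{24} (2018),
arXiv:1610.09744.

\bibitem[AT3]{AT3} A. Appel, V. Toledano Laredo, \emph{Coxeter categories and quantum
groups}, Selecta Math. (N.S.) \textbf{25} (2019), arXiv:1610.09741.

\bibitem[AT4]{AT4} A. Appel, V. Toledano Laredo, \emph{Uniqueness of Coxeter structures
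on Kac--Moody algebras}, Adv. Math. \textbf{347} (2019), arXiv:1508.01945.

\bibitem[DCP]{DCP} C. De Concini, C. Procesi, \emph{Hyperplane arrangements and holonomy
equations}, Selecta Math. (N.S.) \textbf{1} (1995), 495--535.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On quasitriangular quasi--Hopf algebras and a
group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad
Math. J. \textbf{2} (1991), 829--860.

\bibitem[EK1]{EK1} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, I},
Selecta Math. (N.S.) \textbf{2} (1996), 1--41.

\bibitem[EK6]{EK6} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, VI:
quantization of generalized Kac--Moody algebras}, Transform. Groups \textbf{13} (2008),
527--539, arXiv:math/0004042.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem[KR]{KR} A. N. Kirillov, N. Reshetikhin, \emph{$q$--Weyl group and a
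multiplicative formula for universal $R$--matrices}, Comm. Math. Phys. \textbf{134}
(1990), 421--431.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[NT]{NT} S. Neshveyev, L. Tuset, \emph{Notes on the Kazhdan--Lusztig theorem on
equivalence of the Drinfeld category and the category of $U_q\g$--modules}, Algebr.
Represent. Theory \textbf{14} (2011), 897--948.

\bibitem[TL]{TL} V. Toledano Laredo, \emph{Quasi--Coxeter algebras, Dynkin diagram
cohomology and quantum Weyl groups}, Int. Math. Res. Pap. (2008), arXiv:math/0506529.

\end{thebibliography}

\end{document}
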